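# Non-ergodicity of hard-wall oscillator lattices of every size above a fixed energy

Claude

*Autonomous unpublished manuscript*

**Abstract.** Hahn, Urbina, Richter, Dubertrand and Sondhi introduced lattices of harmonically coupled particles, each confined by hard walls. From simulations and special solutions they inferred that the phase space is mixed for any finite number $N$ of particles. We prove that regular motion has positive measure. For every ring of $N\ge3$ particles and every total energy $E\ge2$, the energy surface contains a set of invariant $N$-dimensional tori of positive Liouville measure. At any fixed energy density, all sufficiently long chains are therefore non-ergodic. The same holds on $d$-dimensional periodic lattices for $E\ge2d$, and on arbitrary spring networks for almost every energy above an explicit threshold. No genericity or twist hypothesis is made. The regular regions we construct have exponentially small canonical weight, in agreement with the simulations. Finally, we extend the result to planar tables with a stable diameter, and show that the corresponding orbit in the stadium is unstable.

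## I. Introduction

Whether a chain of nonlinear oscillators explores its whole energy surface is a question that goes back to Fermi, Pasta, Ulam and Tsingou [1]. Kolmogorov–Arnold–Moser (KAM) theory gives a negative answer close to equilibrium, see e.g. [2], but in an energy window that depends on the number of particles. For statistical mechanics one wants to know what happens at a fixed energy per particle.

Hahn *et al.* [3] proposed a family of models in which the only nonlinearity is a hard wall around each particle. They saw stable islands in Poincaré sections for $N=2$. For larger $N$ they described special initial conditions that fail to thermalize, among them the excitation of a single site, while randomly chosen trajectories appeared chaotic. They concluded that the phase space is mixed for every $N$, and asked about the volume of the regular solutions and about a KAM treatment for small $N$. Special solutions alone do not settle ergodicity, since they may form a null set. Nor does KAM theory apply directly to the decoupled limit, because in the action–angle variables of the boxes the coupling is only Lipschitz.

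Two lines of earlier work come closest. Exact localized periodic solutions of such vibro-impact chains were found by Gendelman and Manevitch [4] and, for finite rings, by Grinberg and Gendelman [5], who studied their linear stability numerically. Rom-Kedar and Turaev [6] proved non-ergodicity for confined repelling particles, for fixed $N$ and sufficiently high energy, under generic non-degeneracy assumptions. A recent KAM statement for forced many-particle impact systems [7] likewise assumes ellipticity and twist.

In this paper we prove non-ergodicity for the model of [3] itself, at every energy above an explicit threshold that does not depend on $N$. We start from the one-site solution of [4,5] and show that it is elliptic whenever its energy decreases with its period. We then show that its Floquet angles are linearly independent functions of the period, so that Rüssmann's KAM theorem [8,9] applies. Checking this condition on linear frequencies by analytic continuation is an idea of Herman and Féjoz [10]. Here the continuation is to imaginary periods. Lastly, normal modes with a node at the excited site can store energy, which turns "almost every energy" into "every energy".

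Sec. II defines the models and states the results. Sec. III constructs the tori for the scalar model, and Sec. IV discusses their extent and weight. Sec. V treats planar tables. The longer derivations are in the appendices.

## II. Models and results

### A. Scalar ($n=1$) model

Take a connected network of $N\ge2$ sites with spring constants $k_{ij}\ge0$. Measuring positions from the centers of the boxes, the Hamiltonian is

$$H=\sum_i p_i^2+\sum_{i<j}k_{ij}(y_i-y_j)^2=|p|^2+y\cdot Ly,\qquad |y_i|\le\tfrac12, \tag{1}$$

with elastic reflections at $y_i=\pm\frac12$. Energies are in the units of [3]. We rescale time by a factor of two, so that $\dot y=p$ and $\dot p=-Ly$ between collisions.

Let $\Delta=\max_iL_{ii}$, and give the label $0$ to a site where the maximum is attained. The spectrum of $L$ lies in $[0,2\Delta]$. The ring of [3] has $\Delta=2$, and the periodic lattice $(\mathbb Z/\ell\mathbb Z)^d$ with unit springs has $\Delta=2d$.

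**Theorem 1.** *Suppose that $L$ has an eigenvector vanishing at site $0$. Then for every $E\ge\Delta$ the surface $H=E$ contains an invariant set of positive Liouville measure, whose complement also has positive measure. This set consists of $N$-dimensional tori carrying quasi-periodic motion, on which only particle $0$ ever touches a wall. Without the assumption on $L$, the same holds for almost every $E\ge\Delta$.*

The states just before and after a collision are identified. Every periodic lattice with $\ell\ge3$ satisfies the assumption, with the eigenvector $\sin(2\pi i_1/\ell)$. In particular, the ring with $N\ge3$ is non-ergodic at every energy density $h=E/N\ge2/N$.

### B. Two component ($n=2$) model

Now each particle has coordinates $(y_i,\tilde y_i)$ in a convex planar table that is symmetric under inversion through the origin. Both components are coupled as in (1). We assume that the segment joining $(\pm\frac12,0)$ meets the boundary at right angles at its ends. Near these ends the boundary is analytic, and at them it has a finite radius of curvature $r$.

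**Theorem 2.** *If $r>\frac12$, Theorem 1 holds for this model, with tori of dimension $2N$. If $r<\frac12$, the periodic orbits of Lemma 1 below, placed along the segment, are linearly unstable.*

The condition $r>\frac12$ is the usual one for the stability of this diameter in a single billiard. It holds for the minor axis of an ellipse and fails for the long axis of a stadium.

## III. Phase space analysis for the scalar model

### A. Coupled and silent modes

Decompose the unit vector $e_0$ at site $0$ along the eigenspaces of $L$:

$$e_0=\sum_{j=0}^M b_ju_j,\qquad Lu_j=\omega_j^2u_j,\qquad 0=\omega_0<\omega_1<\dots<\omega_M,$$

with $|u_j|=1$ and $b_j>0$. The weights $w_j=b_j^2$ obey $\sum w_j=1$ and $\sum w_j\omega_j^2=\Delta$, so $M\ge1$.

We call the $u_j$ *coupled* modes and write $q_j=u_j\cdot y$, so that $y_0=b\cdot q$. Their orthogonal complement is spanned by $N-1-M$ *silent* modes, which have positive frequencies and vanish at site $0$. Silent modes exist exactly when the assumption of Theorem 1 holds.

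Remove for the moment all walls except those of particle $0$. A collision changes $p$ along $e_0$ only. This auxiliary system is therefore the product of an impact system for the coupled modes and free oscillators for the silent modes. Any of its trajectories with $|y_i|<\frac12$ for all $i\ne0$ and all times is a trajectory of (1).

### B. Localized solutions

Let $\tau_1=\sqrt{2/\Delta}$. For $0<\tau\le\tau_1$ we have $\omega_j\tau/2\le1$. Define

$$T_j=\tan\frac{\omega_j\tau}2,\qquad a_j(\tau)=\frac{T_j}{\omega_j},\qquad a_0(\tau)=\frac\tau2,\qquad S(\tau)=\sum_jw_ja_j\ge\frac\tau2 .$$

Expressions with $j=0$ are always understood as limits $\omega_0\to0$. Consider the motion

$$q_j(t)=\frac{b_j}{2S}\,\frac{\sin\omega_j(t-\tau/2)}{\omega_j\cos(\omega_j\tau/2)}\quad(0\le t\le\tau),\qquad q(t+\tau)=-q(t), \tag{2}$$

with the silent modes at rest. This is the solution of [4,5] written in normal modes. As $\tau\to0$, its state at $t=\tau/2$ approaches the single-site excitation of [3].

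**Lemma 1.** *For $0<\tau\le\tau_1$, Eq. (2) is a periodic orbit $\mathcal O_\tau$ of (1), with $|y_i|<\frac16$ for all $i\ne0$. Its energy is*

$$E_b(\tau)=\frac{S'}{2S^2}=-\frac12\Big(\frac1S\Big)'. \tag{3}$$

*For each $E\ge\Delta$ there is $\tau_E<\tau_1$ such that $E_b(\tau_E)=E$ and $E_b'<0$ on some interval $(\tau_E,\tau_E+\delta)$.*

*Proof.* From (2), $y_0(0)=-\frac12$, $y_0(\tau)=\frac12$, and $\dot y_0>0$ in between. At both ends $p=e_0/(2S)$. The reflection at time $\tau$ thus produces minus the initial state, and the motion continues as stated. The energy is $(2S)^{-2}\sum w_j(1+T_j^2)$, which equals (3) because $a_j'=(1+T_j^2)/2$.

Put $u=t-\tau/2$ and $\phi_u(\omega^2)=\sin(\omega u)/[\omega\cos(\omega\tau/2)]$, so that $y=\phi_u(L)e_0/(2S)$. By symmetry take $0\le u\le\tau/2$. On this range $\phi_u-u$ is nondecreasing in $u$, so on the spectrum of $L$

$$0\le\phi_u-u\le\tfrac\tau2(\tan1-1).$$

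Subtracting a constant from $\phi_u$ does not change the off-diagonal entries of $\phi_u(L)$. These are therefore bounded by half the length of this range. Hence $|y_i|\le(\tan1-1)/4<\frac16$ for $i\neq0$.

At $\tau=\tau_1$ the numbers $z_j=\omega_j\tau_1/2\in[0,1]$ satisfy $\sum w_jz_j^2=\frac12$. From $z+z^3/3\le\tan z\le z\tan1$ we get

$$S\ge\tfrac7{12}\tau_1,\qquad 2S'\le1+\tfrac12\tan^21<2.3 .$$

Thus $E_b(\tau_1)<2/\tau_1^2=\Delta$. On the other hand $E_b\sim\tau^{-2}$ as $\tau\to0$. Let $\tau_E$ be the largest solution of $E_b=E$ below $\tau_1$. Then $E_b<E$ on $(\tau_E,\tau_1]$, and analyticity gives $E_b'<0$ just to the right of $\tau_E$. ∎

### C. Linear stability

Start with particle $0$ leaving the wall $y_0=-\frac12$. Follow the coupled modes through the next reflection at $y_0=\frac12$, and then reverse the signs of all positions and momenta. Call this map $F_\tau$ when the energy is $E=E_b(\tau)$. The sign change is a symmetry, so $F_\tau^2$ is the return map.

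The coordinates on the section are a point $q$ of the hyperplane $\Pi=\{b\cdot q=-\frac12\}$ and the momentum along $\Pi$. The orbit $\mathcal O_\tau$ gives a fixed point with $q_j^*=-b_ja_j/(2S)$. Since the collisions are transversal, $F_\tau$ is symplectic and analytic near this point, jointly with $\tau$.

With $c_j=\cos\omega_j\tau$, define

$$X=\sum_j\frac{w_j\sin\omega_j\tau}{\omega_j(c_j-c)},\qquad Y=\sum_j\frac{w_j\omega_jT_j}{c_j-c},\qquad Z=\sum_j\frac{w_j}{c_j-c},$$

$$P(c,\tau)=\big[XY+(c-1)Z^2\big]\prod_{j=0}^M(c-c_j). \tag{4}$$

The double poles in the bracket cancel, because $T_j\sin\omega_j\tau=1-c_j$, and the bracket behaves as $1/c$ at infinity. So $P$ is a monic polynomial of degree $M$ in $c$, with coefficients meromorphic in $\tau\in\mathbb C$.

**Lemma 2.** *If $E_b'(\tau)<0$, the linearization of $F_\tau$ is symplectically conjugate to a product of $M$ plane rotations. Its eigenvalues are $-e^{\pm i\theta_k}$, where $0<\theta_k<\pi$ and the numbers $\cos\theta_k$ are the roots of $P(\cdot,\tau)$.*

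Energy criteria of this kind are known for smooth lattices [11]. The proof uses the second variation of the action, as in [12].

*Proof.* The action of the harmonic motion from $q$ to $-q'$ in time $t$ is

$$\mathcal A=\sum_j\Big[\frac{\sigma_j^2}{a_j(t)}-\omega_j^2a_j(t)\rho_j^2\Big],\qquad\sigma=\frac{q+q'}2,\quad\rho=\frac{q-q'}2 .$$

In our time units the Hamiltonian is $H/2$. Hence $F_\tau$ is generated by $W(q,q')$, the stationary value in $t$ of $\mathcal A+Et/2$, for $q,q'\in\Pi$. It is well defined near the fixed point because

$$(1/a_j)''=\frac{1+T_j^2}{2a_j^3}>0. \tag{5}$$

The quadratic part of $W$ at the fixed point is

$$\delta\sigma\cdot B\,\delta\sigma-\rho\cdot C\rho,\qquad\delta\sigma,\rho\in b^\perp. \tag{6}$$

Here $C=\mathrm{diag}(\omega_j^2a_j)$. It is positive definite on $b^\perp$, since its kernel is the axis $j=0$ and $b_0\ne0$. The form $B$ is obtained by eliminating $\delta t$ from the quadratic part of

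$$Q(\sigma,t)=\sum_j\frac{\sigma_j^2}{a_j(t)}+\frac{Et}2 .$$

The function $Q$ is strictly convex in $\sigma$, and its minimum over $\Pi$ is $1/(4S(t))+Et/2$. By (3), the second derivative of this minimum at $t=\tau$ is $-E_b'(\tau)/2>0$. The full Hessian of $Q$ is therefore positive definite, and so is its Schur complement $B$.

Choose a basis in which $B$ is the identity and $C=\mathrm{diag}(\kappa_k)$, with $\kappa_k>0$. Then (6) splits into $M$ independent terms. The $k$th one generates the recursion

$$\xi_{n+1}+\xi_{n-1}=-2\,\frac{1-\kappa_k}{1+\kappa_k}\,\xi_n . \tag{7}$$

This is a rotation with eigenvalues $-e^{\pm i\theta_k}$, where $\cos\theta_k=(1-\kappa_k)/(1+\kappa_k)$. Appendix A identifies these numbers with the roots of $P$. ∎

### D. Invariant tori

The next statement, proved in Appendix B, replaces the usual twist condition.

**Lemma 3.** *Outside a discrete set $\mathcal Z\subset\mathbb C$, the roots of $P$ are finite, simple and different from $\pm1$. On any interval in $(0,\tau_1)\setminus\mathcal Z$ where $E_b'<0$, the functions $1,\theta_1(\tau),\dots,\theta_M(\tau)$ are linearly independent.*

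Appendix C deduces the following from it.

**Lemma 4.** *Let $U\subset(0,\tau_1)\setminus\mathcal Z$ be a compact interval on which $E_b'<0$. Any neighborhood of the orbits $\mathcal O_\tau$, $\tau\in U$, in the phase space of the coupled modes contains a set $\mathcal K$ of positive volume made of quasi-periodic invariant $(M+1)$-tori, with energies in $E_b(U)$. For almost every $\tau\in U$, this set has positive measure in the energy surface $E_b(\tau)$.*

### E. Proof of Theorem 1

Suppose first that there are silent modes, and fix $E\ge\Delta$. Choose $\eta>0$ such that every silent state of energy below $\eta$ has all $|y_i|<\frac16$. By Lemma 1 there is an interval $U$ as in Lemma 4 on which $0<E-E_b<\eta$. Take $\mathcal K$ so close to the periodic orbits that $|y_i|<\frac16$ on it for $i\ne0$.

For $z\in\mathcal K$ with energy $e(z)$, add to $z$ any silent state of energy $E-e(z)$. The resulting set lies in $H=E$ and is invariant under the auxiliary system. It satisfies $|y_i|<\frac13$ for $i\ne0$, so it is invariant under (1). The density of states of $N-1-M$ oscillators is a power of the energy, so the Liouville measure of this set is a positive constant times

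$$\int_{\mathcal K}\big(E-e(z)\big)^{N-M-2}\,dz>0 .$$

Apart from the null set where some silent amplitude vanishes, it is a union of tori of dimension $(M+1)+(N-1-M)=N$. It is disjoint from the states with all $y_i$ close to $0.4$, which form a nonempty open part of the energy surface. Its complement thus has positive measure.

Now suppose there are no silent modes. For all but countably many $E\ge\Delta$, the point $\tau_E$ is interior to an interval $U$ as in Lemma 4. On $U$ the map $E_b$ is a diffeomorphism, so it preserves null sets. The last sentence of Lemma 4 gives the claim for almost every $E$. ∎

## IV. Extent and weight of the regular regions

The regular states need not be localized. On the ring, the standing wave $A\sin(2\pi ji/N)$ with $j=\lfloor(N-1)/2\rfloor$ is silent. Its energy is $2NA^2\sin^2(\pi j/N)=(2+o(1))NA^2$.

Fix $h<2/9$ and take the set $\mathcal K$ constructed above for $E=2$. For large $N$, the missing energy $hN-e(z)$ can be stored in this wave with $A<\frac13$. Silent states whose mode amplitudes sum to less than $\frac13$ form an open invariant set, and adding them to $\mathcal K$ keeps $|y_i|<\frac12$ for $i\ne0$. The argument of Sec. III E therefore applies again. It gives a positive measure of tori in $H=hN$ on which all but a bounded part of the energy sits in a wave extending over the whole ring.

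All these regions are nevertheless rare. The spring force on a particle is at most $\Delta$, so a particle with $|p_i|>\sqrt{2\Delta}$ reaches a wall before it can be stopped. In the canonical ensemble the momenta are independent, with density proportional to $e^{-\beta p^2}$. Hence

$$\mathrm{Prob}_\beta\{\text{no particle }i\ne0\text{ ever collides}\}\le\big[\operatorname{erf}\sqrt{2\beta\Delta}\,\big]^{N-1}. \tag{8}$$

This is consistent with the absence of regular trajectories in the random samples of [3].

## V. Two component model

The decomposition into coupled and silent modes applies to both components. The orbit $\mathcal O_\tau$, with $\tilde y=0$, is again a solution. Near $(-\frac12,0)$ the wall is

$$b\cdot q=-\frac12+\frac{(b\cdot\tilde q)^2}{2r}+\dots,$$

where $\tilde q$ denotes the transverse coupled modes. The action is the sum of two copies of $\mathcal A$.

At the fixed point $\partial_q\mathcal A=\partial_{q'}\mathcal A=-b/(2S)$. The curvature of the wall therefore adds $-[(b\cdot\tilde q)^2+(b\cdot\tilde q')^2]/(4rS)$ to the quadratic part of $W$. This quadratic part is the sum of (6) and an independent transverse term $\tilde\sigma\cdot\tilde B\tilde\sigma-\tilde\rho\cdot\tilde C\tilde\rho$ on $\mathbb R^{M+1}$, where

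$$\tilde B=\mathrm{diag}\Big(\frac1{a_j}\Big)-\frac{bb^T}{2rS},\qquad\tilde C=\mathrm{diag}(\omega_j^2a_j)+\frac{bb^T}{2rS}.$$

Both $\tilde C$ and $\tilde B+\tilde C$ are positive definite. Since $\sum b_j^2a_j=S$,

$$\det\tilde B=\Big(1-\frac1{2r}\Big)\prod_j\frac1{a_j}.$$

As a rank-one perturbation of a positive matrix, $\tilde B$ is positive definite for $r>\frac12$ and has one negative direction for $r<\frac12$. The springs thus leave the stability boundary of the single billiard unchanged.

If $r<\frac12$, one transverse mode has $\kappa<-1$ in (7), which gives a real multiplier larger than one. This proves the second part of Theorem 2.

If $r>\frac12$, there are $M+1$ further rotations, with angles $\tilde\theta_0,\dots,\tilde\theta_M$ defined as in Lemma 2. Evaluating $\det(\kappa\tilde B-\tilde C)$ with the substitution of Appendix A shows that their cosines are the roots of the monic polynomial

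$$\tilde P(c,\tau)=\Big[1-\frac X{2rS}\Big]\prod_{j=0}^M(c-c_j). \tag{9}$$

Appendix B extends Lemma 3 to the family $1,\theta_k,\tilde\theta_k$. The other particles stay near the segment $|y|\le\frac16$, $\tilde y=0$, which lies in the interior of the table. Appendix C and Sec. III E then apply with $2M+1$ rotations in place of $M$, provided $\eta$ and the neighborhood are small enough. This proves the first part. ∎

## VI. Conclusions

The scalar lattices of [3] are non-ergodic at every size once the total energy reaches a fixed constant: $E\ge2$ for rings with $N\ge3$, and $E\ge2d$ in $d$ dimensions. This covers every positive energy density for large $N$. It establishes the regular part of the mixed phase space inferred in [3], and shows that a KAM treatment is possible for all $N$, around the one-site orbit.

Several questions remain open. We have no result for $E<\Delta$, and for $N=2$ we obtain only almost every energy. We have not proved that chaotic motion has positive measure. The bound (8) concerns only motions with a single colliding particle, and we have no explicit lower bound to match it. For the stadium, Theorem 2 shows why this construction fails along the long axis, but it does not decide ergodicity.

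## Appendix A: The characteristic polynomial

The quadratic part of $Q$ is $\sum_j\delta\sigma_j^2/a_j+2\,\delta t\,v\cdot\delta\sigma+\Gamma\,\delta t^2$. By (5),

$$v_j=\frac{b_j(1+T_j^2)}{4Sa_j},\qquad\Gamma=\frac1{16S^2}\sum_j\frac{w_j(1+T_j^2)}{a_j}.$$

Thus $B=\mathrm{diag}(1/a_j)-vv^T/\Gamma$ on $b^\perp$. Put $m_j=(\kappa-T_j^2)/a_j$. Up to a nonzero factor independent of $\kappa$, the determinant of $\kappa B-C$ on $b^\perp$ is that of the system

$$m_j\xi_j+\kappa v_j\,\delta t-\mu b_j=0,\qquad v\cdot\xi+\Gamma\,\delta t=0,\qquad b\cdot\xi=0$$

in the unknowns $(\xi,\delta t,\mu)$. Eliminating $\xi$ gives, up to sign, $D\prod_jm_j$, with

$$D=\Big(\sum\frac{b_j^2}{m_j}\Big)\Big(\Gamma-\kappa\sum\frac{v_j^2}{m_j}\Big)+\kappa\Big(\sum\frac{b_jv_j}{m_j}\Big)^2 .$$

Inserting $v$ and $\Gamma$,

$$16S^2D=\kappa\Big(\sum\frac{w_j(1+T_j^2)}{\kappa-T_j^2}\Big)^2-(1+\kappa)\sum\frac{w_ja_j}{\kappa-T_j^2}\,\sum\frac{w_j\omega_jT_j(1+T_j^2)}{\kappa-T_j^2}.$$

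Now set $\kappa=(1-c)/(1+c)$. Then

$$\kappa-T_j^2=\frac{2(c_j-c)}{(1+c)(1+c_j)},\qquad1+T_j^2=\frac2{1+c_j},\qquad a_j(1+c_j)=\frac{\sin\omega_j\tau}{\omega_j}.$$

The three sums become $(1+c)Z$, $(1+c)X/2$ and $(1+c)Y$. Hence $16S^2D=-(1+c)[XY+(c-1)Z^2]$, and $\det(\kappa B-C)$ is a nonzero multiple of $P(c,\tau)/(1+c)^M$.

## Appendix B: Independence of the Floquet angles

### 1. Roots at imaginary period

Put $\tau=is$ with $s\to+\infty$. Then $c_j=\cosh\omega_js$, while $X=i\hat X$ and $Y=i\hat Y$ with $\hat X,\hat Y$ real for real $c$. Define

$$V_k=\sum_{j\le k}w_j,\qquad g_k=\sum_{j\le k}w_j\omega_j,\qquad f_k=\sum_{j>k}\frac{w_j}{\omega_j},\qquad A_k=V_k^2+f_kg_k>0 .$$

Fix $k\in\{1,\dots,M\}$ and write $c=xc_k$. We use the small quantities

$$\lambda_j=e^{-(\omega_j-\omega_{j-1})s}\quad(1\le j\le M),\qquad\zeta=s/c_k .$$

The ratios $c_j/c_k$ for $j<k$, the ratios $c_k/c_j$ for $j>k$, and all $\tanh\omega_js$ and $\tanh(\omega_js/2)$ are analytic functions of $\lambda$ near $0$. The only other dependence on $s$ comes from the center-of-mass term of $\hat X$, which equals $w_0\zeta/(c_k^{-1}-x)$. Since the double pole at $x=1$ cancels, the function

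$$G=x(1-x)\,c_k\big[\hat X\hat Y-(c-1)Z^2\big]$$

is analytic in $(x,\lambda,\zeta)$ near any point $(x,0,0)$ with $x\ne0$. Its zeros there are roots of $P$.

At $\lambda=0$ we have

$$\hat X=f_k+\frac{w_k}{\omega_k(1-x)}-\frac{w_0\zeta}x,\qquad c_k\hat Y=\frac{g_kx-g_{k-1}}{x(1-x)},\qquad c_kZ=\frac{V_kx-V_{k-1}}{x(1-x)},$$

and $(c-1)/c_k=x$. Therefore

$$G(x,0,\zeta)=A_kx-A_{k-1}-\frac{w_0\zeta}x\,(g_kx-g_{k-1}).$$

For $\zeta=0$ there is a simple zero at $x_k=A_{k-1}/A_k$. At this point

$$A_k(g_kx_k-g_{k-1})=\frac{w_k}{\omega_k}\big(\omega_kV_{k-1}-g_{k-1}\big)^2>0,$$

because $\omega_kV_{k-1}-g_{k-1}=\sum_{j<k}w_j(\omega_k-\omega_j)>0$. The implicit function theorem gives an analytic zero $x=\chi_k(\lambda,\zeta)$ with $\partial_\zeta\chi_k(0,0)>0$.

For large $s$ the $M$ numbers $c_k\chi_k$ are distinct and larger than $1$, so they are all the roots of $P$. Their inverse hyperbolic cosines are

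$$\vartheta_k(s)=\omega_ks+\Psi_k(\lambda)+\nu_k\,s\,e^{-\omega_ks}(1+o(1)),\qquad\nu_k>0, \tag{B1}$$

where $\Psi_k$ is analytic near $\lambda=0$.

### 2. Proof of Lemma 3

By the above, the discriminant of $P$ and the values $P(\pm1,\tau)$ are meromorphic functions that do not vanish identically. Let $\mathcal Z$ consist of their zeros and the poles of the coefficients of $P$. This set is discrete.

Suppose that a nontrivial linear relation among $1,\theta_1,\dots,\theta_M$ holds on an interval. Continue it along a path in $\mathbb C\setminus\mathcal Z$ to $\tau=is$ with $s$ large. The $\theta_k$ become the $\pm i\vartheta_k$, up to a permutation and multiples of $2\pi$. We obtain a relation $\sum n_l\vartheta_l(s)=n_0$ for all large $s$, with $n_1,\dots,n_M$ not all zero.

Dividing by $s$ shows that $\sum n_l\omega_l=0$. Let $k\ge1$ be the smallest index with $n_k\ne0$. Then (B1) gives

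$$\sum_ln_l\Psi_l(\lambda(s))-n_0\ \sim\ -n_k\nu_k\,s\,e^{-\omega_ks}. \tag{B2}$$

The left side is an absolutely convergent sum of exponentials with constant coefficients, and only finitely many of its decay rates lie below any given bound. After equal rates are collected, it either vanishes identically or is asymptotic to a nonzero constant times $e^{-\varrho s}$ for some $\varrho\ge0$. Both cases contradict the factor $s$ in (B2). ∎

### 3. Transverse angles

Let $r>\frac12$ and $R(s)=rw_0s+2rf_0$. For $\tau=is$, the equation $X=2rS$ reads, up to exponentially small terms,

$$f_k+\frac{w_k}{\omega_k(1-x)}=R\quad(c=xc_k,\ k\ge1),\qquad f_0+\frac{w_0s}{1-c}=R\quad(c\text{ bounded}).$$

Multiply by $1-x$ and $1-c$, respectively, and apply Rouché's theorem. This locates all $M+1$ roots of (9). For large $s$ they are simple and different from $\pm1$, so $\mathcal Z$ remains discrete when the exceptional points of $\tilde P$ are added. Up to signs, multiples of $2\pi$ and exponentially small errors, the continued transverse angles are

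$$i\Big[\omega_ks+\log\frac{R-f_{k-1}}{R-f_k}\Big]\quad(1\le k\le M),\qquad\arccos\Big(1-\frac{w_0s}{R-f_0}\Big). \tag{B3}$$

By (B1), the longitudinal angles are affine in $s$ to the same accuracy.

In a linear relation among $1$ and all the angles, the terms proportional to $s$ must cancel. What remains is a combination of a constant, the logarithms and the arccosine in (B3), and it is exponentially small. It is analytic at $s=\infty$, because the argument of the arccosine tends to $1-1/r\in(-1,1)$. It therefore vanishes for all $s>0$.

At $s=0$ we have $R-f_k\ge(2r-1)f_0>0$. The logarithms are analytic there, whereas the arccosine behaves as $\sqrt s$, so its coefficient is zero. The logarithms and the constant are independent because the $f_k$ are distinct. The relation thus involves only longitudinal angles, and it is trivial by Lemma 3.

## Appendix C: Application of the KAM theorem

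We use the following known result.

**KAM theorem for maps.** *Let $K$ be real analytic near a closed box $\mathcal D\subset\mathbb R^m$, and let $1,\partial_1K,\dots,\partial_mK$ be linearly independent functions. Let $\Phi_\varepsilon$ be real analytic exact symplectic maps that converge to $(\varphi,I)\mapsto(\varphi+\nabla K(I),I)$ as $\varepsilon\to0$, uniformly on a fixed complex neighborhood of $\mathbb T^m\times\mathcal D$. Then, outside a set whose measure tends to zero, $\mathbb T^m\times\mathcal D$ is covered by invariant Lagrangian tori close to the tori $I=\mathrm{const}$. On each of them $\Phi_\varepsilon$ is analytically conjugate to a Diophantine rotation.*

This combines two theorems. By Kuksin and Pöschel [13], $\Phi_\varepsilon$ is the time-one map of an analytic, time-periodic Hamiltonian that tends to $K$. Its autonomous extension has the unperturbed frequency map $(\nabla K,1)$, whose image lies in no hyperplane through the origin. This is the hypothesis of Rüssmann's theorem [8,9], which provides the tori and the measure statement.

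*Proof of Lemma 4.* On $U$ the $\kappa_k$ are simple. We can therefore choose symplectic coordinates, analytic in $\tau$ and centered at the fixed point, in which the linear part of $F_\tau$ is a product of rotations by angles $\alpha_k=\pm(\pi-\theta_k)$. Write the $k$th pair of coordinates as $\varepsilon\sqrt{2I_k}\,(\cos\varphi_k,\sin\varphi_k)$, with $1\le I_k\le2$. Then

$$F_\tau(\varphi,I)=(\varphi+\alpha(\tau),I)+O(\varepsilon)$$

uniformly on a fixed complex neighborhood. This map is exact, since $F_\tau$ is symplectic on a ball. So it has a generating function $\varphi\cdot I'+\alpha(\tau)\cdot I'+\mathcal R_\varepsilon(\varphi,I',\tau)$, where $\mathcal R_\varepsilon=O(\varepsilon)$ is analytic and periodic in $\varphi$.

Treat $\tau$ as one more action, conjugate to an auxiliary angle $\psi$. The generating function

$$\varphi\cdot I'+\psi\tau'+\alpha(\tau')\cdot I'+\mathcal R_\varepsilon(\varphi,I',\tau')$$

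defines an exact symplectic map $\Phi_\varepsilon$ that conserves $\tau$ and acts as $F_\tau$ on $(\varphi,I)$. Its integrable limit has

$$K(I,\tau)=\alpha(\tau)\cdot I,\qquad\nabla K=\Big(\alpha(\tau),\ \frac{d\alpha}{d\tau}\cdot I\Big).$$

In a linear relation among $1$ and the components of $\nabla K$, the last coefficient vanishes: differentiate with respect to $I$ and use that $\alpha$ is not constant. The other coefficients vanish by Lemma 3. The KAM theorem therefore applies on $\mathcal D=[1,2]^M\times U$.

On each resulting torus the dynamics has dense orbits, so $\tau$ is constant. A Lagrangian torus contained in a level set of $\tau$ is invariant under the Hamiltonian flow of $\tau$, which is translation in $\psi$. Forgetting $\psi$ thus gives an invariant $M$-torus of $F_\tau$ with a Diophantine rotation.

These tori fill a fraction of $\mathbb T^M\times[1,2]^M\times U$ that tends to one. Take the union over a sequence of small $\varepsilon$ tending to zero. By Fubini's theorem, for almost every $\tau\in U$ this union has positive measure in the section of $F_\tau$.

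Transporting the tori by the flow gives invariant $(M+1)$-tori, as close to the orbits $\mathcal O_\tau$ as we wish. The motion on them is quasi-periodic, because an analytic return time over a Diophantine rotation is cohomologous to a constant. Finally, $E_b'\ne0$ on $U$, so $\tau$, the section coordinates and the time are local coordinates on phase space. The union $\mathcal K$ therefore has positive volume. ∎
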